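# Exodromy via finite diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Exodromy Theorem of Barwick, Glasman and Haine, with nonabelian, finite, adic and $\mathbf Q_\ell$-coefficients, and of the ∞-categorical Hochster duality behind it. The stalks of a finite diagram $J$ of constructible sheaves span a π-finite full subcategory $\Pi_J$ of the ∞-category of all $J$-diagrams of spaces. The Galois category is the inverse system of the $\Pi_J$, and every corepresentable functor on $\Pi_J$ is a finite limit of the sheaves in $J$. Descent then gives the theorem. The proof uses no oriented fiber products, base change theorem, conceptual completeness or pro-étale exodromy.

## 0 Introduction

Fix a quasicompact quasiseparated scheme $X$, and let $\mathcal C=X_{\text{ét}}^{\mathrm{cons}}$ be the ∞-category of constructible étale sheaves of spaces on $X$. The following construction also applies to any bounded ∞-pretopos $\mathcal C$ whose objects have π-finite stalks.

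**0.0.1 Construction.** Model $\mathcal C$ by a small quasicategory, and let $J\subset\mathcal C$ be a finite simplicial subset. Each point $x$ of $\mathcal C$ gives a diagram of stalks $x|_J\colon J\to\mathcal S_\pi$. Write
$$\Pi_J\subset\operatorname{Fun}(J,\mathcal S_\pi)$$
for the *full* subcategory of diagrams equivalent to some $x|_J$. As $J$ grows, these form an inverse system $\Pi(\mathcal C)$. The evaluation maps $\operatorname{ev}_J\colon J\to\operatorname{Fun}(\Pi_J,\mathcal S_\pi)$ are strictly compatible, so they assemble into a functor
$$\rho\colon\mathcal C\longrightarrow\operatorname*{colim}_J\operatorname{Fun}(\Pi_J,\mathcal S_\pi).$$

**0.0.2 Theorem** (Finite stalks; §2.3). *Let $\mathcal C$ be a bounded ∞-pretopos all of whose stalks are π-finite. Then each $\Pi_J$ is π-finite, $\lim_J\Pi_J$ is the ∞-category of points of $\mathcal C$, and $\rho$ is an equivalence.*

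For a scheme, $\Pi(\mathcal C)$ is the Galois category $\operatorname{Gal}(X)$. We obtain the main theorem of [BGH], stated there as Theorems 0.0.3 and 12.1.6.

**0.0.3 Theorem** (Exodromy; Chapter 4). *Taking stalks gives an equivalence $X_{\text{ét}}^{\mathrm{cons}}\simeq\operatorname{Fun}(\operatorname{Gal}(X),\mathcal S_\pi)$. It also gives an equivalence*
$$\mathrm D_{\mathrm{cons}}(X;\Lambda)\simeq\operatorname{Fun}^{\mathrm{cts}}(\operatorname{Gal}(X),\operatorname{Perf}(\Lambda))$$
*in each of the following cases.*

1. *$\Lambda$ is a finite ring.*
2. *$\Lambda$ is noetherian and $I$-adically complete, with every $\Lambda/I^n$ finite.*
3. *$\Lambda$ is an algebraic extension of $\mathbf Q_\ell$, and $X$ is topologically noetherian.*

We also recover the topos-theoretic form of the theorem [BGH, Theorems 9.3.1 & 10.1.8]. The terminology is recalled in §0.3.

**0.0.4 Theorem** (∞-Categorical Hochster Duality; §3.4).

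1. *The functor $\Pi\mapsto\widetilde\Pi$ from profinite stratified spaces to stratified ∞-topoi is fully faithful.*
2. *It has a left adjoint, which takes a $T$-stratified ∞-topos $\mathbf X$ to a profinite $T$-stratified space $\Pi^T(\mathbf X)$. The unit induces an equivalence $\operatorname{Fun}(\Pi^T(\mathbf X),\mathcal S_\pi)\simeq\mathbf X^{\mathrm{cons}}$.*
3. *For a $T$-stratified ∞-topos $\mathbf X$, the following are equivalent:*
   - *(a) $\mathbf X$ lies in the essential image.*
   - *(b) $\mathbf X$ is bounded coherent, and its truncated coherent objects are exactly the constructible ones.*
   - *(c) $\mathbf X$ is bounded coherent, the quasicompact opens of $T$ pull back to coherent objects, and the stratum over each point of $T$ is Stone.*

### 0.1 Earlier proofs

Barwick, Glasman and Haine decompose a stratified ∞-topos into strata and links, apply Lurie's Stone duality to each piece, and reassemble the result. This requires oriented fiber products, localizations of ∞-topoi, and a base change theorem [BGH, Chapters 5–9].

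Van Dobben de Bruyn [vDdB26] gave a second proof for schemes. He identifies profinite families of points with w-strictly local schemes, deduces Wolf's pro-étale exodromy theorem [Wol], and then characterizes the étale and the constructible sheaves among pro-étale ones. That method needs no quasicompactness, but it recovers neither the profinite structure on $\operatorname{Gal}(X)$ nor Hochster duality. Mair and Ye [MY] extend it to bounded positively coherent ∞-categories.

The closest earlier argument is [vDdB24], which treats sheaves of sets for a fixed stratification with connected strata. Our outline follows it: evaluate at points, cover by corepresentable functors, and apply a local criterion for equivalence. In that paper the corepresentables take values in profinite sets and must be approximated by sheaves, using that there are finitely many fiber functors. The new ingredient here is the system of full subcategories $\Pi_J$, whose corepresentables already are sheaves. It handles all stratifications and all truncation levels at once. Ye has related 1-categorical dualities, for finite categories [Ye24] and for profinite monoids [Ye26].

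Several auxiliary ideas are borrowed. Proposition 2.1.1 is a higher version of a classical criterion for pretopoi [MR]; compare [SAG, §A.9]. The statement of Proposition 3.1.4 is in [BGH, §8.4]. The passage to finite and adic coefficients follows the strategy of [BGH, Chapter 13]. The lattice in §4.4 adapts the usual one for compact groups. We prove all of these statements here, and quote only definitions from [BGH].

### 0.2 Technical overview

The proof of Theorem 0.0.2 has three steps.

1. The functor $\rho$ is conservative, because there are enough points.
2. Because $\Pi_J$ is full, its corepresentable functors are finite limits of the functors $\operatorname{ev}_J(c)$. So they lie in the image of $\rho$, as do their maps to each $\operatorname{ev}_J(c)$.
3. Every functor $\Pi_J\to\mathcal S_\pi$ is covered by finitely many corepresentables. Descent now shows that $\rho$ is an equivalence.

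Chapter 1 collects background, and Chapter 2 carries out these steps. Chapter 3 adds stratifications. Chapter 4 specializes to schemes and treats the coefficient rings.

### 0.3 Terminology & notations

**0.3.1.** We write $\mathcal S$ for spaces and $\mathcal S_\pi$ for π-finite spaces. A *cover* is an effective epimorphism. An *$m$-category* is an ∞-category with $(m-1)$-truncated mapping spaces.

An ∞-category $E$ is *π-finite* if it has finitely many objects up to equivalence and π-finite mapping spaces. It is *layered* if its endomorphisms are invertible, in which case its equivalence classes of objects form a poset. We put $h^e=\operatorname{Map}_E(e,-)$.

**0.3.2.** A *profinite ∞-category* is a pro-object $\Pi=\{\Pi_\alpha\}$ in π-finite ∞-categories. We set
$$\operatorname{Fun}(\Pi,\mathcal E)=\operatorname{colim}\operatorname{Fun}(\Pi_\alpha,\mathcal E),\qquad \operatorname{Rep}(\Pi)=\operatorname{Fun}(\Pi,\mathcal S_\pi),\qquad |\Pi|=\lim\Pi_\alpha .$$
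We write $\widetilde\Pi$ for the limit of the ∞-topoi $\operatorname{Fun}(\Pi_\alpha,\mathcal S)$. An ∞-topos is *Stone* if it is $\widetilde\Pi$ for a profinite space $\Pi$.

**0.3.3.** We identify a spectral topological space $T$ with the pro-object of finite posets $P$ equipped with a quasicompact map $T\to P$. Then $\widetilde T$ is the ∞-topos of sheaves on $T$.

A *π-finite stratified space* is a conservative functor from a π-finite ∞-category to a finite poset. A *profinite stratified space* is a pro-object of these. A *$T$-stratified ∞-topos* is a geometric morphism $\mathbf X\to\widetilde T$, and morphisms are commutative squares over quasicompact maps of spectral spaces.

The *strata* $\mathbf X_t$ and $\mathbf X_p$ are the fibers over $t\in T$ and $p\in P$. For fixed $P$, the restrictions to the $\mathbf X_p$ are jointly conservative [HA, §A.8]. An object is *lisse* if it is constant with π-finite value on each member of a finite covering family. It is *constructible* if, for some $T\to P$, it is lisse on every $\mathbf X_p$.

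## 1 Aide-mémoire on pretopoi & finiteness

In §1.1 we list the foundational results on pretopoi that we use. In §1.2 we check that certain limits indexed by π-finite data are finite limits.

### 1.1 Bounded pretopoi

**1.1.1 Recollection.** An *∞-pretopos* has finite limits, disjoint universal finite coproducts, and effective groupoid objects with universal realizations. It is *bounded* if it is small and its objects are truncated. A *morphism* of ∞-pretopoi preserves finite limits, finite coproducts and covers. A *point* of $\mathcal C$ is a morphism $F\mapsto F_x$ to $\mathcal S$. Points and natural transformations form an ∞-category $\operatorname{Pt}(\mathcal C)$.

We use the following results of [SAG].

- **(a)** [A.6.4.4, A.7.5.3] The bounded coherent ∞-topoi are exactly the ∞-topoi $\operatorname{Sh}(\mathcal C)$ of sheaves on bounded ∞-pretopoi. The truncated coherent objects of $\operatorname{Sh}(\mathcal C)$ form $\mathcal C$. Geometric morphisms $\mathbf X\to\operatorname{Sh}(\mathcal C)$ correspond to morphisms $\mathcal C\to\mathbf X$.
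- **(b)** [A.8.3.1] Bounded ∞-pretopoi have filtered colimits, computed on underlying ∞-categories.
- **(c)** [A.4.0.5, Deligne's theorem] The points of a bounded ∞-pretopos are jointly conservative.
- **(d)** [A.3.1.3] Representable sheaves on a finitary ∞-site are coherent, and in particular quasicompact.
- **(e)** [E.2.3.2] The lisse objects of an ∞-topos form a bounded ∞-pretopos, and their inclusion is a morphism.

**1.1.2.** Morphisms preserve images, so a jointly conservative family of morphisms reflects covers. A truncated map is an equivalence if and only if it and all its iterated diagonals are covers. Finally, $\operatorname{Sh}(\mathcal S_\pi)=\mathcal S$, so morphisms preserve constant objects with π-finite value.

### 1.2 π-finite ∞-categories

**1.2.1.** If $E$ is π-finite, then $\operatorname{Rep}(E)$ is a bounded ∞-pretopos, with all operations computed objectwise. So is $\operatorname{Rep}(\Pi)$ for profinite $\Pi$, by (b). Each $H\in\operatorname{Rep}(E)$ is covered by a finite coproduct of corepresentables: choose a point in each component of each of its finitely many values.

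**1.2.2 Lemma.** *Let $E$ be π-finite and $m\ge0$. There is a finite simplicial set $E'\to E$ such that $\operatorname{Fun}(E,\mathcal A)\simeq\operatorname{Fun}(E',\mathcal A)$ for every $m$-category $\mathcal A$. In particular, $\operatorname{Fun}(E,-)$ commutes with filtered colimits of $m$-categories.*

*Proof.* In a minimal model of $E$ [HTT, §2.3.3], simplices that are homotopic relative to their boundary are equal. By induction there are finitely many simplices in each dimension. The $(m+1)$-skeleton works, because $\operatorname{Fun}(\Delta^k,\mathcal A)\to\operatorname{Fun}(\partial\Delta^k,\mathcal A)$ is an equivalence for $k\ge m+2$. ∎

**1.2.3 Lemma.** *Let $J$ be a finite simplicial set, $e\colon J\to\mathcal S_\pi$ a diagram, and $F\colon J\to\mathcal C$ a diagram in a bounded ∞-pretopos. There is an object $\{e,F\}\in\mathcal C$ with*
$$\operatorname{Map}(c,\{e,F\})\simeq\operatorname{Map}_{\operatorname{Fun}(J,\mathcal S)}\bigl(e,\operatorname{Map}(c,F(-))\bigr),$$
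*and it is preserved by left exact functors.*

*Proof.* For $J=\Delta^0$ this is the cotensor $F^e$. Since $F$ is truncated, Lemma 1.2.2 makes it a finite limit. For $J=\Delta^1$ it is $F_0^{e_0}\times_{F_1^{e_0}}F_1^{e_1}$.

The right-hand side turns pushouts of $J$ along monomorphisms into pullbacks. Since $\Delta^n$ is categorically equivalent to its spine, induction on the dimension and the number of simplices gives the general case. ∎

Each vertex $j$ and point $a\in e(j)$ determine a projection $\operatorname{pr}_a\colon\{e,F\}\to F(j)$.

## 2 Pretopoi with finite stalks

This chapter proves Theorem 0.0.2. We give a criterion for equivalence in §2.1, identify the limit of the $\Pi_J$ in §2.2, and verify the criterion in §2.3.

### 2.1 A recognition criterion

**2.1.1 Proposition.** *Let $\rho\colon\mathcal C\to\mathcal D$ be a conservative morphism of bounded ∞-pretopoi. Assume:*

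> (∗) *For every map $d\to\rho c$ in $\mathcal D$, there are a map $c'\to c$ in $\mathcal C$ and a cover $\rho c'\to d$ over $\rho c$.*

*Then $\rho$ is an equivalence.*

*Proof. Full faithfulness.* Let $p\colon b\to a$ be $n$-truncated. We show by induction on $n$ that $\rho$ identifies the space of sections of $p$ with that of $\rho p$. This suffices, since every map in $\mathcal C$ is truncated and $\operatorname{Map}(a,b)$ is the space of sections of $a\times b\to a$. The case $n=-2$ is trivial.

Consider the following map of sheaves in the variable $a'\in\mathcal C_{/a}$:
$$\operatorname{Map}_{/a}(a',b)\longrightarrow\operatorname{Map}_{/\rho a}(\rho a',\rho b).$$
Paths between two points of the source are sections of a pullback to $a'$ of the diagonal of $p$. That diagonal is $(n-1)$-truncated, so by induction the displayed map is a monomorphism.

It remains to lift a section $\sigma$ of $\rho p$ locally. Apply (∗) to $\sigma\colon\rho a\to\rho b$. We get $u\colon a'\to b$ and a cover $\rho a'\to\rho a$ over $\rho b$. This cover is homotopic to $\rho(pu)$, so $pu$ is a cover. The restriction of $\sigma$ to $a'$ is $\rho u$, as required.

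*Essential surjectivity.* We show by induction on $n$ that any $d$ with an $n$-truncated map $d\to\rho c$ lies in the image. The case $n=-2$ is trivial, and $c=1$ gives the result.

Choose a cover $\rho c'\to d$ as in (∗), with Čech nerve $d_\bullet$. The map
$$d_1=\rho c'\times_d\rho c'\longrightarrow\rho(c'\times_cc')$$
is a pullback of the diagonal of $d\to\rho c$, so $d_1$ lies in the image by induction. As $\rho$ is fully faithful and left exact, $d_\bullet\simeq\rho c_\bullet$ for a groupoid object $c_\bullet$ of $\mathcal C$. Then $d\simeq\rho|c_\bullet|$. ∎

If $\rho$ is already known to be fully faithful, (∗) just says that every object is covered by one in the image.

### 2.2 The profinite ∞-category of points

For the rest of this chapter, $\mathcal C$ is a bounded ∞-pretopos whose stalks are π-finite. The next lemma is evident for constructible sheaves on a scheme.

**2.2.1 Lemma.** *Each $F\in\mathcal C$ has only finitely many stalks up to equivalence.*

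*Proof.* Say $F$ is $n$-truncated. By Postnikov theory, only finitely many $n$-truncated spaces have all homotopy sets of cardinality below a given bound. So if the claim fails, there are $k\le n$ and points $x_1,x_2,\dots$ with $|\pi_k(F_{x_i})|\ge i$ at suitable base points.

Choose a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and put $x=\operatorname{colim}_{A\in\mathcal U}\prod_{i\in A}x_i$. This functor is left exact, and the homotopy sets of its values are ultraproducts. It therefore preserves covers and finite coproducts, so it is a point. But $\pi_k(F_x)$ is infinite, a contradiction. ∎

**2.2.2 Lemma.** *Each $\Pi_J$ is π-finite, and $\operatorname{Pt}(\mathcal C)\simeq\lim_J\Pi_J$.*

*Proof.* The stalks of the vertices of $J$ span a π-finite full subcategory $E\subset\mathcal S_\pi$. Then $\Pi_J$ is full in $\operatorname{Fun}(J,E)$. The latter is π-finite, since π-finite spaces are closed under finite limits.

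The limit of the $\Pi_J$ is the full subcategory of $\operatorname{Fun}(\mathcal C,\mathcal S_\pi)$ of functors that agree on each $J$ with some point. Preserving a given finite limit, finite coproduct or cover is a condition on a single $J$. So these functors are exactly the points. ∎

### 2.3 Proof of the finite stalks theorem

Put $\mathcal D=\operatorname{colim}_J\operatorname{Rep}(\Pi_J)$. Each point $x$ of $\mathcal C$ gives a point $\hat x$ of $\mathcal D$, by evaluation at the objects $x|_J$, and $\hat x\rho=x$. Every object of $\Pi_J$ is equivalent to some $x|_J$, so the $\hat x$ are jointly conservative. Hence $\rho$ is a morphism of ∞-pretopoi. It is conservative by Deligne's theorem.

We verify (∗). A map $d\to\rho c$ comes from a map $H\to\operatorname{ev}_J(c)$ in $\operatorname{Rep}(\Pi_J)$, for some $J$ containing $c$. Write $\iota\colon J\to\mathcal C$ for the inclusion.

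Let $e\in\Pi_J$. Limits in $\operatorname{Rep}(\Pi_J)$ are computed objectwise, and $\Pi_J$ is full in $\operatorname{Fun}(J,\mathcal S_\pi)$. Therefore
$$\{e,\operatorname{ev}_J\}\simeq\operatorname{Map}_{\operatorname{Fun}(J,\mathcal S)}(e,-)=h^e. \tag{2.3.1}$$
Under this identification, the projection $\operatorname{pr}_a\colon h^e\to\operatorname{ev}_J(c)$ carries $\mathrm{id}_e$ to $a\in e(c)$. By the Yoneda lemma, every map $h^e\to\operatorname{ev}_J(c)$ is homotopic to such a projection. By Lemma 1.2.3, its image in $\mathcal D$ is obtained by applying $\rho$ to $\operatorname{pr}_a\colon\{e,\iota\}\to c$.

Now choose a finite cover $\coprod_ih^{e_i}\to H$. The composites $h^{e_i}\to\operatorname{ev}_J(c)$ are projections $\operatorname{pr}_{a_i}$. So the map
$$c'=\coprod_i\{e_i,\iota\}\xrightarrow{(\operatorname{pr}_{a_i})}c$$
satisfies (∗). Proposition 2.1.1 completes the proof of Theorem 0.0.2. ∎

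## 3 Hochster duality

In §3.1 we describe the points of $\operatorname{Rep}(E)$, and the sheaves on it, for layered $E$. In §3.2 we recover a profinite stratified space from its representations. We study constructible sheaves in §3.3 and prove Theorem 0.0.4 in §3.4.

### 3.1 Representations of layered ∞-categories

**3.1.1 Lemma.** *If $E$ is π-finite and layered, evaluation gives an equivalence $E\simeq\operatorname{Pt}(\operatorname{Rep}(E))$.*

*Proof.* Full faithfulness is the Yoneda lemma. Given a point $x$, consider the ∞-category of pairs $(H,\eta)$ with $\eta\in H_x$. It has finite limits, and by (1.2.1) every pair receives a map from a pair $(h^e,\xi)$.

Choose such a pair $z=(h^e,\xi)$ with $e$ maximal. Any map $(h^{e'},\xi')\to z$ comes from a map $e\to e'$, and so is invertible. Hence every map to $z$ has a section.

For any pair $w$, apply this to $z\times w\to z$ and to pullbacks of the diagonals $w\to w^{S^k}$. We find that $\operatorname{Map}(z,w)$ is nonempty and that every map from a sphere to it is nullhomotopic. So $z$ is initial, which means that $x$ is evaluation at $e$. ∎

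**3.1.2 Corollary.** *An inverse limit of nonempty π-finite spaces $K_\alpha$ is nonempty.*

*Proof.* In $\operatorname{colim}\operatorname{Rep}(K_\alpha)$ the map $\varnothing\to1$ is not invertible, so this ∞-pretopos has a point. Its points form $\lim K_\alpha$. ∎

Let $U\subset V$ be subterminal objects of a bounded ∞-pretopos $\mathcal C$, and let $u\colon\mathcal C\to\mathbf Y$ be a morphism to an ∞-topos. Write $\mathbf Y_{V\smallsetminus U}$ for the closed complement of $u(U)$ in $\mathbf Y_{/u(V)}$.

**3.1.3 Lemma.** *Let $u\colon\mathcal C\to\mathbf Y$ and $u'\colon\mathcal C\to\mathbf Y'$ be such morphisms, with $u$ conservative. If a map $f$ of $\mathcal C$ becomes a cover, or an equivalence, in $\mathbf Y_{V\smallsetminus U}$, then it does so in $\mathbf Y'_{V\smallsetminus U}$.*

*Proof.* The map $f\colon A\to B$ becomes a cover in $\mathbf Y_{V\smallsetminus U}$ exactly when $u$ carries
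$$(A\sqcup(B\times U))\times V\to B\times V$$
to a cover. This condition is reflected by $u$ and preserved by $u'$. For equivalences, apply the same argument to the iterated diagonals of $f$. ∎

**3.1.4 Proposition.** *If $E$ is π-finite and layered, then $\operatorname{Sh}(\operatorname{Rep}(E))\simeq\operatorname{Fun}(E,\mathcal S)$. Consequently $\widetilde\Pi\simeq\operatorname{Sh}(\operatorname{Rep}(\Pi))$ for every inverse system $\Pi$ of such ∞-categories.*

*Proof.* Put $\mathbf Y=\operatorname{Sh}(\operatorname{Rep}(E))$. Every cover of $h^e$ splits, so evaluation of presheaves at $h^e$ inverts covering sieves. Hence $\operatorname{Map}(h^e,-)$ preserves colimits on $\mathbf Y$. By [HTT, 5.1.6.11], it suffices to show that each $H\in\operatorname{Rep}(E)$ lies in the subcategory $\mathbf Y'\subset\mathbf Y$ generated under colimits by the $h^e$.

Let $V\subset1$ be the support of $H$. We induct on the number of equivalence classes in $V$, the empty case being clear. Choose a minimal $e$ in $V$, and let $U\subset V$ be the complement of its class.

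Restrict $H$ to the class of $e$ and left Kan extend back, obtaining $H'\to H$. This map is an equivalence at $e$. The functor $H'$ is the colimit of a diagram of copies of $h^e$, indexed by the π-finite space $K=H(e)_{h\operatorname{Aut}(e)}$. Thus $H'$ maps to the constant object $K$ with fibers $h^e$. The same then holds in $\mathbf Y$, so $H'\in\mathbf Y'$ by universality of colimits.

In $\mathbf Y$, the map
$$H'\sqcup_{H'\times U}(H\times U)\longrightarrow H$$
between objects supported on $V$ is an equivalence over $U$. It is an equivalence over $V\smallsetminus U$ by Lemma 3.1.3, taking for $u$ the inclusion into $\operatorname{Fun}(E,\mathcal S)$. So it is an equivalence. The objects $H'\times U$ and $H\times U$ lie in $\mathbf Y'$ by induction, hence so does $H$.

The last assertion follows from (1.1.1)(a) and (b). ∎

### 3.2 Recovering a profinite stratified space

Throughout this section, $\Pi=\{\Pi_\alpha\}$ is profinite and $E$ is π-finite.

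**3.2.1 Lemma.** *The Yoneda embedding identifies $\operatorname{Fun}(\Pi,E)$ with the full subcategory of those functors $E^{\mathrm{op}}\to\operatorname{Rep}(\Pi)$ whose value at each $x\in|\Pi|$ is a representable presheaf on $E$.*

*Proof.* Functors from $E^{\mathrm{op}}$ have uniformly truncated values. So Lemma 1.2.2 gives
$$\operatorname{Fun}(E^{\mathrm{op}},\operatorname{Rep}(\Pi))\simeq\operatorname{colim}_\alpha\operatorname{Fun}(\Pi_\alpha,\operatorname{Rep}(E^{\mathrm{op}})),$$
which contains $\operatorname{Fun}(\Pi,E)$ as a full subcategory.

Suppose $\Phi\colon\Pi_\alpha\to\operatorname{Rep}(E^{\mathrm{op}})$ is representable at each $x\in|\Pi|$. For $\beta\ge\alpha$, the objects of $\Pi_\beta$ at which $\Phi$ is not representable form a π-finite space. These spaces have empty limit, so one of them is empty by Corollary 3.1.2. ∎

**3.2.2 Corollary.** *If $E$ is layered, then $\operatorname{Fun}(\Pi,E)$ is equivalent to the ∞-category of morphisms $\operatorname{Rep}(E)\to\operatorname{Rep}(\Pi)$.*

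*Proof.* By Proposition 3.1.4, such morphisms extend uniquely to colimit-preserving functors on $\operatorname{Fun}(E,\mathcal S)$. So restriction to $E^{\mathrm{op}}$ is fully faithful on them. By Lemma 3.1.1, it lands in the subcategory of Lemma 3.2.1. It is essentially surjective onto that subcategory, since each functor $\Pi\to E$ induces a morphism by pullback. ∎

**3.2.3 Proposition.** *Let $T$ be a spectral space and $\operatorname{Rep}(T)\to\mathcal C$ a morphism of bounded ∞-pretopoi. Assume that the stalks of $\mathcal C$ are π-finite and that $\operatorname{Pt}(\mathcal C)\to|T|$ is conservative. Then $\Pi(\mathcal C)$ underlies a profinite $T$-stratified space, and $\mathcal C\simeq\operatorname{Rep}(\Pi(\mathcal C))$ under $\operatorname{Rep}(T)$.*

*Proof.* By Theorem 0.0.2 and Corollary 3.2.2, the given morphism comes from a map $\Pi(\mathcal C)\to T$. For each $T\to P$, the composite to $P$ factors through $\Pi_J$ for large $J$. It does so uniquely, because $\operatorname{Pt}(\mathcal C)\to\Pi_J$ is essentially surjective. We obtain an inverse system of arrows $\Pi_\alpha\to P_\alpha$, indexed by pairs $\alpha=(J,P)$.

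Fix $\alpha$. For $\beta\ge\alpha$, consider the space of morphisms of $\Pi_\beta$ that lie over an identity of $P_\beta$ and are not invertible in $\Pi_\alpha$. These π-finite spaces have empty limit by hypothesis, so the space is empty for some $\beta$.

For this $\beta$, let $E\subset\Pi_\alpha\times_{P_\alpha}P_\beta$ be the subcategory obtained by discarding the noninvertible morphisms over identities of $P_\beta$. Then $E\to P_\beta$ is a π-finite stratified space, and the transition map from $\beta$ to $\alpha$ factors through it.

Thus every map from our pro-object to a constant one factors through a π-finite stratified space. A full subcategory of a cofiltered ∞-category that maps to every object is cofiltered and limit-cofinal. Hence our pro-object is a profinite stratified space. ∎

### 3.3 Constructible sheaves

**3.3.1 Lemma.** *For any $T$-stratified ∞-topos $\mathbf X$, the constructible objects form a bounded ∞-pretopos $\mathbf X^{\mathrm{cons}}$ satisfying the hypotheses of Proposition 3.2.3.*

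*Proof.* Finite limits, colimits and truncatedness are detected on the strata of any $T\to P$. An object is determined by its restrictions to strata together with gluing maps. So $\mathbf X^{\mathrm{cons}}$ is a bounded ∞-pretopos by (1.1.1)(e). It contains the image of $\operatorname{Rep}(T)$.

Let $F$ be lisse on the strata of $T\to P$. Let $x\to y$ be a morphism of points of $\mathbf X^{\mathrm{cons}}$, both lying over $p\in P$. We must show that $F_x$ is π-finite and that $F_x\to F_y$ is invertible.

On $\mathbf X_p$, the sheaf $F$ is locally equivalent to one of finitely many π-finite spaces $K_i$. Let $W_i\subset F^{K_i}$ be the subobject that restricts to

- the lisse sheaf of equivalences $K_i\to F$ on $\mathbf X_p$,
- all of $F^{K_i}$ on the strata above $p$, and
- the empty sheaf on the other strata.

It exists because $\mathbf X_p$ is closed in the open subtopos $\mathbf X_{\ge p}$, and it is constructible.

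On $\mathbf X_p$, the map $\coprod W_i\to1$ is a cover and the evaluation maps $K_i\times W_i\to F\times W_i$ are equivalences. By Lemma 3.1.3, the same is true at $x$ and at $y$. Choose a point of some $(W_i)_x$. This point and its image in $(W_i)_y$ give compatible equivalences $K_i\simeq F_x$ and $K_i\simeq F_y$. ∎

**3.3.2.** Suppose that $\mathbf X=\operatorname{Sh}(\mathcal D)$ is bounded coherent, and that the quasicompact opens of $T$ pull back to objects of $\mathcal D$. A stratum $\mathbf X_p$ is obtained by forcing two maps $V\to1$ and $\varnothing\to U$ between such opens to be covers. A stratum $\mathbf X_t$ is a filtered intersection of strata of this kind. In either case it is the ∞-topos of sheaves on $\mathcal D$ for a finer topology, which is still finitary. By (1.1.1)(d), objects of $\mathcal D$ restrict to coherent objects on every stratum.

**3.3.3 Lemma.** *In the situation of (3.3.2), assume that every object of $\mathcal D$ is covered by a constructible object of $\mathcal D$. Then $\mathbf X^{\mathrm{cons}}=\mathcal D$.*

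*Proof.* Proposition 2.1.1 applied to $\mathcal D\cap\mathbf X^{\mathrm{cons}}\subset\mathcal D$ gives $\mathcal D\subset\mathbf X^{\mathrm{cons}}$. To apply it to this second inclusion, we must cover any constructible $F$ by an object of $\mathcal D$.

On each of finitely many strata, $F$ is trivialized by finitely many quasicompact objects $W$. Each product $F\times W$ is then covered by finitely many copies of $W$, so $F$ is quasicompact on that stratum. Hence any covering family of $F$ by objects of $\mathcal D$ has a finite subfamily that covers on all strata. Take its coproduct. ∎

### 3.4 Proof of Hochster duality

Let $\mathbf X$ be $T$-stratified. By Lemma 3.3.1 and Proposition 3.2.3, there is a profinite $T$-stratified space $\Pi$ with $\operatorname{Rep}(\Pi)\simeq\mathbf X^{\mathrm{cons}}$ under $\operatorname{Rep}(T)$. Fix any such $\Pi$. Proposition 3.1.4 gives a stratified geometric morphism $\mathbf X\to\widetilde\Pi$.

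*The adjunction.* Fix a π-finite stratified space $E\to P$ and a quasicompact map $T\to P$. Geometric morphisms $\mathbf X\to\widetilde E$ over $\widetilde P$ correspond to morphisms $\operatorname{Rep}(E)\to\mathbf X$ under $\operatorname{Rep}(P)$.

The strata of $\widetilde E$ are the ∞-topoi $\operatorname{Fun}(E_p,\mathcal S)$ with $E_p$ a π-finite space. So objects of $\operatorname{Rep}(E)$ are constructible, and these morphisms land in $\mathbf X^{\mathrm{cons}}$. By Corollary 3.2.2, applied to $E$ and to $P$, they correspond to maps $\Pi\to E$ over $P$.

Passing to inverse limits in $E\to P$, we see that $\mathbf X\to\widetilde\Pi$ is the unit of an adjunction. This proves (2), with $\Pi^T(\mathbf X)=\Pi$.

*Full faithfulness.* Let $\Pi$ be any profinite stratified space. Objects of $\operatorname{Rep}(\Pi)$ are constructible on $\widetilde\Pi$, so Lemma 3.3.3 gives $\widetilde\Pi^{\mathrm{cons}}=\operatorname{Rep}(\Pi)$. We may therefore use $\Pi$ itself in the preceding argument for $\mathbf X=\widetilde\Pi$. This proves (1), and also (a)⇒(b).

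*The essential image.* If (b) holds, then $\mathbf X\simeq\operatorname{Sh}(\mathbf X^{\mathrm{cons}})$, so the unit is an equivalence and (a) holds. Next, the stratum of $\widetilde\Pi$ over $t=(t_\alpha)$ is $\lim_\alpha\operatorname{Fun}(\Pi_{\alpha,t_\alpha},\mathcal S)$. This gives (a)⇒(c).

Finally assume (c), and write $\mathbf X=\operatorname{Sh}(\mathcal D)$. By (3.3.2), objects of $\mathcal D$ are truncated coherent on each $\mathbf X_t$. They are therefore lisse there, by Proposition 3.1.4. Every point over $t$ factors through $\mathbf X_t$. So the stalks of $\mathcal D$ are π-finite, and morphisms between points over $t$ are invertible. Proposition 3.2.3 gives (a). ∎

## 4 Exodromy for schemes

This chapter proves Theorem 0.0.3. In §4.1 we identify $\operatorname{Gal}(X)$ and describe it as a category in profinite sets. The next three sections treat finite, adic and rational coefficients.

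### 4.1 The Galois category

**4.1.1.** The étale ∞-topos $X_{\text{ét}}$ is bounded coherent [SAG, 2.3.4.2]. It is generated by affine étale $X$-schemes, which are coherent and constructible [SGA4, IX, §2]. By Lemma 3.3.3, $\mathcal C=X_{\text{ét}}^{\mathrm{cons}}$ consists of the truncated coherent objects. So $\operatorname{Pt}(\mathcal C)$ is the category of geometric points and specializations [SGA4, VIII, 7.9].

In [BGH, Definition 12.1.3], $\operatorname{Gal}(X)$ is defined as the value on $X_{\text{ét}}\to\widetilde{X^{\mathrm{zar}}}$ of the left adjoint in Theorem 0.0.4. By §3.4 this is $\Pi(\mathcal C)$. Theorem 0.0.2 is thus the first assertion of Theorem 0.0.3.

Let $\mathcal C_0\subset\mathcal C$ be the category of constructible sheaves of sets, and put $\Pi^0=\{\Pi_J\}_{J\subset\mathcal C_0}$.

**4.1.2 Lemma.** *The projection $q\colon\operatorname{Gal}(X)\to\Pi^0$ is an equivalence.*

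*Proof.* As in §2.3, $q^*\colon\operatorname{Rep}(\Pi^0)\to\mathcal C$ is conservative. Evaluation defines $\rho_0\colon\mathcal C_0\to\operatorname{Rep}(\Pi^0)$, which preserves finite limits and coproducts and whose composite with $q^*$ is the inclusion.

Let $d\to q^*H$ be a map. By (2.3.1), $H$ is covered by some $\rho_0c$. Cover $d\times_{q^*H}c$ by some $c'\in\mathcal C_0$. Then $\rho_0c'\to\rho_0c\to H$ satisfies (∗), so $q^*$ is an equivalence.

Since $\operatorname{Pt}(\mathcal C)\to\Pi_J$ is essentially surjective, Lemma 3.2.1 now gives $\operatorname{Fun}(\Pi^0,E)\simeq\operatorname{Fun}(\operatorname{Gal}(X),E)$ for all π-finite $E$. ∎

**4.1.3 Construction.** Let $\mathrm{Fin}$ be the category of the sets $\{1,\dots,n\}$, for $n\ge0$. For $J\subset\mathcal C_0$, let $G_J\subset\operatorname{Fun}(J,\mathrm{Fin})$ be the full subcategory of diagrams isomorphic to a stalk. It has finitely many objects and morphisms, and it is equivalent to $\Pi_J$.

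The strict limit $G=\lim G_J$ is a category in profinite sets. Its objects are the functors $\mathcal C_0\to\mathrm{Fin}$ isomorphic to stalk functors, with the topology of pointwise convergence. We write $G_n$ for the profinite set of $n$-simplices of its nerve.

### 4.2 Finite coefficients

Let $R$ be a finite ring. Recall that $\mathrm D_{\mathrm{cons}}(X;R)$ consists of the complexes that are locally constant with perfect value on the strata of some finite constructible stratification.

Present $\operatorname{Gal}(X)$ by π-finite stratified spaces $\Pi_\alpha$. Pullback along $X_{\text{ét}}\to\widetilde\Pi_\alpha$ defines a functor, natural in $R$ and compatible with stalks:
$$\operatorname{Fun}(\operatorname{Gal}(X),\operatorname{Perf}(R))\longrightarrow\mathrm D_{\mathrm{cons}}(X;R). \tag{4.2.1}$$

**4.2.2 Proposition.** *This functor is an equivalence.*

*Proof.* Sheaves of $R$-complexes on an ∞-topos $\mathbf Y$ are the same as left exact functors $\operatorname{Perf}(R)^{\mathrm{op}}\to\mathbf Y$, via $F\mapsto\Phi_F=\underline{\operatorname{Map}}(-,F)$. This identification commutes with pullback.

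The mapping spaces of $\operatorname{Perf}(R)$ are π-finite. So it is the filtered union of its π-finite full subcategories $E$. Let $\mathrm D_E\subset\mathrm D_{\mathrm{cons}}(X;R)$ consist of the complexes with stalks in $E$. It suffices to show that $\operatorname{Fun}(\operatorname{Gal}(X),E)\to\mathrm D_E$ is an equivalence.

For $F\in\mathrm D_E$, the functor $\Phi_F$ is left Kan extended from $E^{\mathrm{op}}$. Indeed, this can be checked locally on each stratum, where $\Phi_F$ is constant at a presheaf represented by an object of $E$. Hence $F\mapsto\Phi_F|_{E^{\mathrm{op}}}$ is fully faithful.

This restriction has constructible values and representable stalks. By Lemma 3.2.1, we obtain a fully faithful functor $\mathrm D_E\to\operatorname{Fun}(\operatorname{Gal}(X),E)$. It is left inverse to the given functor, so both are equivalences. ∎

### 4.3 Continuous functors & adic coefficients

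**4.3.1 Recollection.** A *pyknotic ∞-category* is a hypersheaf of ∞-categories on profinite sets. It is determined by its values on extremally disconnected sets $K=\lim K_i$. Running over these $K$, one defines
$$\operatorname{Fun}^{\mathrm{cts}}(\mathcal A,\mathcal E)=\int_K\operatorname{Fun}(\mathcal A(K),\mathcal E(K)),\qquad\mathcal E^{\mathrm{disc}}(K)=\operatorname{colim}_i\mathcal E^{K_i}.$$
A profinite ∞-category is regarded as $\lim\Pi_\alpha^{\mathrm{disc}}$. For $\Lambda$ as in case (2), one has [BGH, §13.7; BS, §6.5]
$$\operatorname{Perf}(\Lambda)=\lim_n\operatorname{Perf}(\Lambda/I^n)^{\mathrm{disc}},\qquad\mathrm D_{\mathrm{cons}}(X;\Lambda)=\lim_n\mathrm D_{\mathrm{cons}}(X;\Lambda/I^n).$$

The value of $\operatorname{Gal}(X)$ on $K$ is the category $C(K,G)$ of continuous maps into $G$. Indeed, both consist of the functors $\mathcal C_0\to C(K,\mathrm{Fin})$ whose restriction to each $J$ lies in $C(K,G_J)$. Writing this category as the realization of its nerve gives
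$$\operatorname{Fun}^{\mathrm{cts}}(\operatorname{Gal}(X),\mathcal E)\simeq\int_{[n]\in\Delta}\operatorname{Fun}([n],\mathcal E(G_n)). \tag{4.3.2}$$

**4.3.3 Lemma.** *If $\mathcal E$ has π-finite mapping spaces, then $\operatorname{Fun}(\operatorname{Gal}(X),\mathcal E)\simeq\operatorname{Fun}^{\mathrm{cts}}(\operatorname{Gal}(X),\mathcal E^{\mathrm{disc}})$.*

*Proof.* A functor of either kind takes finitely many values, by compactness of $G_0$. So we may assume that $\mathcal E$ is π-finite, hence an $m$-category for some $m$. For $m$-categories, totalizations and ends as in (4.3.2) stabilize at a finite stage of the skeletal tower. They therefore commute with filtered colimits.

Every surjection of profinite sets is an inverse limit of split surjections of finite sets. It follows that $K\mapsto\operatorname{colim}\mathcal E^{K_i}$ is a truncated sheaf on all profinite sets, so it computes $\mathcal E^{\mathrm{disc}}(G_n)$. Now (4.3.2) becomes
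$$\operatorname*{colim}_J\int_{[n]}\operatorname{Fun}([n],\mathcal E^{(G_J)_n})=\operatorname*{colim}_J\operatorname{Fun}(G_J,\mathcal E).\qquad∎$$

Together with Proposition 4.2.2, this proves case (1) of Theorem 0.0.3. Case (2) follows by taking the limit over the rings $\Lambda/I^n$.

### 4.4 ℓ-adic coefficients

Assume that $X$ is topologically noetherian, and let $L$ be algebraic over $\mathbf Q_\ell$.

**4.4.1 Recollection.** Let $O$ range over the rings of integers of the finite subextensions of $L$. For extremally disconnected $K$, one has [BS, 6.8.14; BGH, §13.8]
$$\mathrm D_{\mathrm{cons}}(X;L)=\operatorname*{colim}_O\mathrm D_{\mathrm{cons}}(X;O)[\ell^{-1}],\qquad\operatorname{Perf}(L)(K)=\operatorname*{colim}_O\operatorname{Perf}(O)(K)[\ell^{-1}].$$
Here $[\ell^{-1}]$ keeps the objects and inverts $\ell$ on mapping complexes.

For an adically complete ring, perfect complexes are compatible systems of perfect complexes on the quotients [Bha, Lemma 4.2]. Hence $\operatorname{Perf}(O)(K)=\operatorname{Perf}(C(K,O))$. So $\operatorname{Perf}(L)(K)$ consists of the complexes over $C(K,L)=C(K,O)\otimes_OL$ that are, locally on $K$, bounded complexes of finite free modules.

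By case (2), it remains to show that the following exact functor is an equivalence:
$$\Theta\colon\operatorname*{colim}_O\operatorname{Fun}^{\mathrm{cts}}(G,\operatorname{Perf}(O))[\ell^{-1}]\longrightarrow\operatorname{Fun}^{\mathrm{cts}}(G,\operatorname{Perf}(L)).$$

**4.4.2 Warning.** In [BGH, §13.8], inverting $\ell$ is written as a sequential colimit. That colimit describes the mapping complexes, not the ∞-category. In general, forming functor categories does not commute with inverting $\ell$, even for the source $B\mathbf Z$: the automorphism $\ell$ of $\mathbf Q_\ell$ preserves no lattice. We therefore construct lattices directly, using the next lemma.

**4.4.3 Lemma.** *Let $x\in G_0$, and let $W\subset G_1$ be a neighborhood of $\mathrm{id}_x$. Then every $x'$ sufficiently close to $x$ admits a morphism $x'\to x$ in $W$.*

*Proof.* We may assume that $W$ is the set of $g$ with $g|_J=\mathrm{id}_{x|_J}$, for some $J$. Choose an affine étale neighborhood $(V,v)$ of $x$ such that, for each vertex $F$ of $J$, each $a\in F_x$ is the germ of a section $s_a\colon V\to F$.

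Let $Z\subset V$ be the closure of the image of $v$. The scheme $V$ is topologically noetherian [BS, 6.6.10], so $V\smallsetminus Z$ is quasicompact. Enlarge $J$ to a finite $J'$ containing the $s_a$ and the inclusion $V\smallsetminus Z\to V$.

Suppose $x'|_{J'}=x|_{J'}$. The same label $v$ then names an element of $V_{x'}$, and that geometric point of $V$ lies over $Z$. It is therefore a specialization of $v\in V_x$. So there is $g\colon x'\to x$ with $g(v)=v$. Naturality with respect to the $s_a$ gives $g|_J=\mathrm{id}$. ∎

**4.4.4 Proposition.** *The functor $\Theta$ is an equivalence.*

*Proof.* Choose an extremally disconnected cover of $G_0$, and pull back the morphisms of $G$ to it. This changes neither the associated pyknotic category nor the validity of Lemma 4.4.3. So we may assume that $G_0$ is extremally disconnected.

*Full faithfulness.* Let $F,F'\colon G\to\operatorname{Perf}(O)$ be continuous. By (4.3.2), their mapping complex is the totalization of
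$$[n]\mapsto\operatorname{Hom}_{\operatorname{Perf}(O)(G_n)}(s^*F,t^*F'),$$
where $s,t\colon G_n\to G_0$ are the first and last vertices. Each term is in turn a totalization over a hypercover of $G_n$ by extremally disconnected sets.

Since $F$ and $F'$ have bounded Tor-amplitude on $G_0$, all the complexes involved are uniformly bounded below in cohomological degree. Both totalizations therefore commute with $-\otimes_OL$. So $\Theta$ is fully faithful, and its image is closed under shifts and extensions.

*Reduction to vector spaces.* Let $F\colon G\to\operatorname{Perf}(L)$ be continuous. Exactness of a bounded complex of continuous matrices is an open condition. Applying this to cones, over an extremally disconnected cover of $G_1$, shows that the set of $g$ with $F(g)$ invertible is open.

By Lemma 4.4.3, the Betti numbers of $F(x)$ are then locally constant on $G_0$. So the differentials of a local model of $F$ have locally constant rank. It follows that the cohomology modules are locally free and that truncations commute with pullback.

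Thus $F$ is a finite iterated extension of shifts of the continuous functors $\mathrm H^iF$. We may assume that $F$ takes values in locally free modules.

*Construction of a lattice.* Choose bases locally on $G_0$. Then $F$ is given by a locally constant rank $r(x)$ and by continuous matrices $F(g)$ over a finite subextension, with ring of integers $O$. Put
$$M(x)=\{m\in O^{r(x)}: F(g)m\in O^{r(y)}\text{ for all }g\colon x\to y\}.$$
This is a subfunctor. Since $G_1$ is compact, there is an $N$ such that $\ell^NO^{r(x)}\subset M(x)$ for all $x$. We claim that $M(x)$ is locally constant in $x$.

For fixed $m$, the set of $g$ with $F(g)m$ nonintegral is compact, so the set of their sources is closed. Applying this to finitely many generators of $M(x)$ gives $M(x)\subset M(x')$ for $x'$ near $x$.

Conversely, for $x'$ near $x$, Lemma 4.4.3 provides $g\colon x'\to x$ with $F(g)\equiv1\pmod{\ell^N}$. If $m\in M(x')$, then both $F(g)m$ and $F(g)m-m$ lie in $M(x)$. Hence $M(x')\subset M(x)$.

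So $M$ is a continuous functor to $\operatorname{Perf}(O)$, and $\Theta(M)\simeq F$. ∎

This proves case (3) and completes the proof of Theorem 0.0.3.
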